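\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\K{\mathbb K}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\fp{\mathfrak p}
\def\fq{\mathfrak q}
\def\eps{\varepsilon}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}
\title{Splittings of hypergeometric motives of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rational arguments $t\ne\pm1$ at which the hypergeometric motive with $d$ parameters $1/2$ and $d$ parameters $1$ can split. For odd $d$ only six pairs $(d,t)$ are possible, up to inversion of $t$. They are the pairs that occur in the known series for $1/\pi$, $1/\pi^2$ and $1/\pi^3$. For even $d$ a splitting requires $d\le42$ and one of four values of $t^{\pm1}$.
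\end{abstract}

\maketitle

\section{Introduction}
Let $d\ge2$ be an integer. The series
$$F(z)=\sum_{n=0}^\infty\left(\frac{(1/2)_n}{n!}\right)^dz^n$$
has as its finite field analogue the sum
$$H_{d,q}(t)=(-1)^{d-1}\sum_{u_1\cdots u_d=t}\phi\big((1-u_1)\cdots(1-u_d)\big).$$
Here $q$ is an odd prime power, the $u_i$ run over $\F_q^\times$, and $\phi$ is the quadratic character, with $\phi(0)=0$. For rational $t\ne0,1$ these sums are the Frobenius traces of a motive $H_d(t)$ of rank $d$ and weight $d-1$. We write $H_d(t)_\ell$ for its $\ell$-adic realization, a representation of $G_\Q$ over $\Q_\ell$. The substitution $u_i\mapsto1/u_i$ shows that $H_d(1/t)$ is a quadratic twist of $H_d(t)$.

We say that $H_d(t)$ {\it splits} if there is an integer $0<r<d$ such that $H_d(t)_\ell$ has a subrepresentation of dimension $r$ for every $\ell$. A proper non-zero submotive, in any of the usual categories, provides such an $r$.

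Splittings are believed to cause two phenomena. One is supercongruences for the truncations of $F$. Beukers and Delaygue \cite{BD} proved such congruences at $t=\pm1$ for all $d$. Following Roberts and Rodriguez Villegas \cite{RV1}, they attribute them to the splitting which the symmetry $t\mapsto1/t$ induces at its fixed points. The other is Ramanujan-type series for powers of $1/\pi$, which are expected to come from summands of rank one \cite{DPVZ,Zhao}. So one would like to know where else the motive can split. We prove the following.

\begin{theorem}\label{odd}
Let $d\ge3$ be odd and $t\in\Q\setminus\{0,\pm1\}$. If $H_d(t)$ splits, then $(d,t)$ or $(d,1/t)$ is one of
$$(3,4),\quad(3,-8),\quad(3,64),\quad(5,-4),\quad(5,-2^{10}),\quad(7,64).$$
\end{theorem}

\begin{theorem}\label{even}
Let $d$ be even and $t\in\Q\setminus\{0,\pm1\}$. If $H_d(t)$ splits, then $d\le42$ and $t$ or $1/t$ is one of $2,4,-4,16$.
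\end{theorem}

Thus, away from $t=\pm1$, there are only finitely many rational splittings in all ranks together. We have not decided the cases left open by Theorem \ref{even}.

The six pairs have appeared before. When $d=3$ the motive is a twist of the symmetric square of an elliptic curve, and it splits at the CM points. The rational ones are classical, see Ono \cite{Ono}. The values $1/4,-1/8,1/64$ are the arguments of well-known series for $1/\pi$.

When $d=5$, Guillera proved
$$\sum_{n\ge0}\frac{(1/2)_n^5}{n!^5}\,\frac{20n^2+8n+1}{(-4)^n}=\frac8{\pi^2},\qquad
\sum_{n\ge0}\frac{(1/2)_n^5}{n!^5}\,\frac{820n^2+180n+13}{(-2^{10})^n}=\frac{128}{\pi^2}.$$
Demb\'el\'e, Panchishkin, Voight and Zudilin \cite{DPVZ} found experimentally that the $L$-functions attached to such series contain a factor $\zeta(s-2)$.

When $d=7$, Gourevich discovered
$$\sum_{n\ge0}\frac{(1/2)_n^7}{n!^7}\,\frac{168n^3+76n^2+14n+1}{64^n}=\frac{32}{\pi^3}.$$
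We refer to \cite{CG} for these series. The list in Theorem \ref{odd} is therefore expected to be sharp, but we do not prove that its last three pairs split.

For a fixed $d$, the open image theorem of Cadoret and Tamagawa \cite{CT} shows that only finitely many rational $t$ give a splitting. It does not identify them and gives no control as $d$ varies. We know of no earlier determination of these points for any $d\ge5$.

The proof rests on two $2$-adic lattices in the motive, Levelt's lattice and a sublattice generated by a vanishing cycle. To first order, Galois acts on them through measures made from square roots of the numbers $1-t^{1/2^n}$. These measures go back to Ihara \cite{Ih} and Nakamura and Wojtkowiak \cite{NW}. One lattice shows that a subrepresentation must be small and the other that it must be large. For odd $d$ we finish by computing the wild inertia at $2$. Two familiar tools enter as well: pseudo-reflections supplied by primes of bad reduction, as in \cite{Hall}, and congruences modulo $\ell$ between hypergeometric motives, see \cite{RV2}.

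\section{Proofs}
We take the following facts from Katz \cite[Ch.~8]{ESDE}, \cite[Ch.~8]{RLS}. The space $H_d(t)_\ell$ is the odd part of the compactly supported cohomology of the double cover $s^2=\prod(1-u_i)$ of $\{\prod u_i=t,\ u_i\ne1\}$. This odd part is concentrated in degree $d-1$. It is the stalk at $t$ of a sheaf $\cH_d$ on $\mathbb G_m$ with trace function $H_{d,q}$ and the following properties.

\begin{enumerate}
\item[(a)] On $\mathbb P^1\setminus\{0,1,\infty\}$ over $\Z[1/2\ell]$, the sheaf is lisse of rank $d$, pure of weight $d-1$ and geometrically irreducible.
\item[(b)] Let $x,y$ be the local monodromies at $0,1$. Then $x$ and $-xy$ are unipotent with one Jordan block. The map $y$ is a reflection for odd $d$ and a transvection for even $d$. The stalk at $1$ is the space of invariants of $y$.
\item[(c)] There is a non-degenerate pairing with values in $\Q_\ell(1-d)$, symmetric for odd $d$ and alternating for even $d$.
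\end{enumerate}

By (c), a splitting with dimension $r$ gives one with dimension $d-r$. We also use the usual description of inertia in a specialization \cite{Beck}: if $t$ meets $0$ or $1$ with multiplicity $e>0$ at a prime $p\nmid2\ell$, then inertia at $p$ acts through the $e$-th power of the inertia group of the branch which $t$ meets.

\begin{lemma}\label{mum}
If an odd prime $p$ divides the numerator or denominator of $t$, then $H_d(t)_2$ is irreducible.
\end{lemma}

\begin{proof}
Let $W$ be a subrepresentation of dimension $r$. The character $(\det W)^d(\det H_d(t)_2)^{-r}$ of $G_\Q$ is Hodge--Tate and pure of weight $0$, so it has finite order.

We may assume that $p$ divides the numerator. Inertia at $p$ then acts through a regular unipotent element, so $W$ is a step of its flag. The Frobenius eigenvalues on the successive quotients of the flag form a geometric progression with ratio $p^{\pm1}$. Hence our character takes the value $p^{\pm dr(d-r)/2}$, which forces $r=0$ or $r=d$.
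\end{proof}

From now on we may assume that $t=\pm2^k$ with $k\ge1$.
\medskip

\noindent{\bf Two lattices.}
We take $\ell=2$. By Levelt's theorem \cite[Thm 3.5]{BH} we can identify the monodromy representation with $H=\Q_2[X]/(X^d)$ in such a way that $x$ is multiplication by $1+X$ and
$$y(h)=h-2d\,w(h)\,v,\qquad 2d\,xv=(x+1)^d-(x-1)^d.$$
Here $w(h)$ is the coefficient of $X^{d-1}$ in $h$. Put $\Lambda=\Z_2[[X]]$ and $L=\Lambda/(X^d)$. Since
$$xv=\sum_{i=1}^d\frac{2^{i-1}}{i}\binom{d-1}{i-1}X^{d-i}\equiv X^{d-1}+(d-1)X^{d-2}\pmod{2L},$$
the lattice $L'=\Lambda v$ is contained in $L$. Let $\eps(a)=w(x^av)\bmod2$ for $a\in\Z_2$. Then $\eps(a)=1$ if $d$ is odd and $\eps(a)=a\bmod 2$ if $d$ is even.

All functions and measures on $\Z_2$ below take values in $\F_2$. The {\it degree} of a continuous function is the largest $n$ for which $\binom an$ occurs in its Mahler expansion. The {\it order} of a measure $\mu$ is the order in $X$ of $\hat\mu=\int x^a\,d\mu(a)\in\F_2[[X]]$. A measure vanishes on all classes modulo $2^n$ exactly when its order is at least $2^n$. Convolution with a measure of order $n$ lowers degrees by exactly $n$, and kills the functions of degree $<n$.

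We identify $L/2L$ with the functions of degree $<d$, by sending $h$ to $a\mapsto w(x^{-a}h)$. We identify $L'/2L'$ with $\F_2[X]/(X^d)$, by sending $\psi v$ to $\psi$. For a subspace $W\subset H$, let $\overline W$ and $\overline W'$ be the images of $W\cap L$ and $W\cap L'$ in these two spaces. Both have dimension $\dim W$.

The group generated by $x,y$ is unipotent on $L/2L$. So the sheaf is a representation of $\Pi={\rm Gal}(\Omega/\Q(z))$, where $\Omega$ is the maximal pro-$2$ extension of $\overline\Q(z)$ unramified outside $0,1,\infty$. Fix compatible primitive $2^n$-th roots of unity $\zeta_n$, and embed $\Omega$ in the Puiseux series in $z$. The compatible systems of $2$-power roots of $z$ are
$$r_a=(r_{a,n})_n,\qquad r_{a,n}=\zeta_n^az^{1/2^n}\qquad(a\in\Z_2).$$
We view $x,y$ as the standard generators of ${\rm Gal}(\Omega/\overline\Q(z))$. Thus $x(r_a)=r_{a+1}$, and $y_a=x^ayx^{-a}$ generates the inertia group of a place over $z=1$ at which all $r_{a,n}$ take the value $1$.

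The group $\Pi$ permutes the $r_a$ by affine maps $g(a)=\chi(g)a+\kappa(g)$, where $\chi$ is the cyclotomic character. Let $\Pi_0$ be the kernel of this action. Its geometric part $\cN$ is topologically generated by the $y_a$.

\begin{lemma}\label{affine}
Every $g\in\Pi$ preserves $L$ and $L'$. It acts on $L/2L$ by $c\mapsto c\circ g^{-1}$, and on $L'/2L'$ by $x^a\mapsto x^{g(a)}$.
\end{lemma}

\begin{proof}
The element $gy_ag^{-1}$ is a power of $fy_{g(a)}f^{-1}$ for some $f\in\cN$. So $g$ sends $x^av$ to a multiple of $fx^{g(a)}v$, and $wx^{-a}$ to a multiple of $wx^{-g(a)}f^{-1}$. Under the geometric monodromy each of these vectors generates $L'$, and each of these forms generates the dual of $L$. Hence $g$ multiplies both lattices by scalars. The scalars are units because $\Pi$ is compact. Finally, $\cN$ acts trivially on $L/2L$ and on $L'/2L'$.
\end{proof}

For $g\in\Pi_0$ define a measure $\mu_g$ by
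$$g\sqrt{1-r_{a,n}}=(-1)^{\mu_g(a+2^n\Z_2)}\sqrt{1-r_{a,n}}.$$
The map $g\mapsto\mu_g$ is a homomorphism, and it sends $y_a$ to the point mass at $a$.

Let $G_\infty$ be the absolute Galois group of $\Q(\mu_{2^\infty})$. For $\sigma\in G_\infty$ define $\nu_\sigma$ in the same way from the numbers $1-\zeta_n^a$ with $2^n\nmid a$, and put $\nu_\sigma(2^n\Z_2)=0$. This is a measure because $2$ is a square in $\Q(\mu_8)$. It is invariant under $a\mapsto-a$.

\begin{lemma}\label{first}
Let $g\in\Pi_0$ have image $\sigma\in G_\infty$. Then $g$ acts on $H$ as $\lambda(1+2dT)$, where $\lambda\in\Z_2^\times$ and $T$ preserves $L$ and $L'$. Moreover:
\begin{enumerate}
\item[(i)] On $L/2L$ we have
$$(Tc)(a)=\big((\eps\nu_\sigma)*c\big)(a)+\int\eps(b-a)\,c(b)\,d\mu_g(b).$$
\item[(ii)] On elements of $L'/2L'$ of order at least $2$, the map $T$ is multiplication by $\widehat{\eps\nu_\sigma}$.
\item[(iii)] If $\sigma$ is a commutator in $G_\infty$, we can arrange that $T$ maps $L$ into $L'$ and induces the map $c\mapsto\widehat{c\mu_g}$ from $L/2L$ to $L'/2L'$.
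\end{enumerate}
\end{lemma}

\begin{proof}
For $K=\sum K_{ij}X_1^iX_2^j\in\Z_2[[X_1,X_2]]$ let $[K]$ be the operator
$$h\mapsto\sum K_{ij}\,w(X^jh)\,X^iv.$$
Put $x_i=1+X_i$. These operators map $L$ into $L'$. They are closed under composition with each other and with multiplication by elements of $\Lambda$. We have $y_a=1-2d[x_1^ax_2^{-a}]$. Taking products and limits, we see that every $f\in\cN$ acts as
\begin{equation}\label{kernel}
1+2d[K],\qquad K\equiv\hat\mu_f(x_1/x_2)\pmod 2.
\end{equation}

Let $s_0(\sigma)\in\Pi_0$ be the element which acts as $\sigma$ on the coefficients of Puiseux series in $z$. It has measure $0$ and commutes with $x$. So it acts as multiplication by some $\varphi\in H$.

Define $s_1(\sigma)\in\Pi_0$ likewise, using Puiseux series in $1-z$ at the place fixed by $y$. It commutes with $y$. The leading coefficient of $1-r_{a,n}$ there is $1-\zeta_n^a$ or $2^{-n}$, so the measure of $s_1(\sigma)$ is $\nu_\sigma$. Hence $s_1(\sigma)=fs_0(\sigma)$ with $f\in\cN$ and $\mu_f=\nu_\sigma$.

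As $s_1(\sigma)$ commutes with $y$, we have $w\circ f\varphi=\lambda w$ for a unit $\lambda$. By (\ref{kernel}), $w\circ f=w\circ(1+2d\Psi)$ with $\Psi\in\Lambda$ and
$$\Psi\equiv\int\eps(a)x^{-a}\,d\nu_\sigma(a)=\widehat{\eps\nu_\sigma}\pmod2.$$
The pairing $w(hh')$ is non-degenerate, so $\varphi=\lambda(1+2d\Psi)^{-1}$.

Now write $g=f's_0(\sigma)$ with $f'\in\cN$ and $\mu_{f'}=\mu_g$. We obtain $T=\Phi+[K]$ with $\Phi\in\Lambda$, $\Phi\equiv\widehat{\eps\nu_\sigma}$ and $K\equiv\hat\mu_g(x_1/x_2)$ modulo $2$. This gives (i). It also gives (ii), because $X^2v\in2L$. Multiplication operators commute, so $\varphi=1$ when $\sigma$ is a commutator. Then $T=[K]$, which proves (iii).
\end{proof}

We now choose a place of $\Omega$ over $z=t$ and identify $G_\Q$ with its decomposition group. Then $H=H_d(t)_2$, and the $r_a$ become the systems of $2$-power roots of $t$. The field cut out by $G_\Q\cap\Pi_0$ is $\K=\Q(\mu_{2^\infty},2^{1/2^\infty})$.

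\begin{lemma}\label{squares}
\begin{enumerate}
\item[(i)] There is $\sigma_0\in G_\K$ such that $\nu_{\sigma_0}$ and its restriction $\nu^*$ to the odd numbers both have order $6$.
\item[(ii)] Each of $2$, $-8$, $4+4i$ has a fourth root $\theta$, and $1+i$ has a square root $\theta$, such that $1-\theta$ is not a square in $\K$.
\item[(iii)] If $\theta^2=4\pm4i$, then $1-\theta$ is a square in $\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive eighth root of unity. The numbers $\zeta$ and $\theta$ lie in $K_1=\Q(\mu_{32},2^{1/8})$. The group ${\rm Gal}(\K/K_1)$ is generated by two elements. So every quadratic extension of $K_1$ inside $\K$ lies in the biquadratic extension $K_2=\Q(\mu_{64},2^{1/16})$.

The prime $257$ splits completely in $K_2$, because $2$ has order $16$ modulo $257$. It therefore suffices to exhibit non-residues. Modulo $257$ take $\zeta=4$ and $i=16$. Then
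$$46^4=2,\qquad11^4=-8,\qquad(-84)^4=4+4i,\qquad70^2=1+i.$$
The values of $1-\zeta$ and $1-\theta$ are $-3,-45,-10,85,-69$, and all are non-residues. This proves (ii).

Choose $\sigma_0\in G_\K$ which moves $\sqrt{1-\zeta}$. The numbers $2$, $1\pm i$ and $(1-\zeta)(1-\zeta^3)=\pm\sqrt{-2}$ are squares in $\K$. So modulo $8$ the measure $\nu_{\sigma_0}$ is $1$ on the odd classes and $0$ on the even ones. Since $x+x^3+x^5+x^7=xX^6$ over $\F_2$, we get (i).

For (iii), note that $1-2\eta=i(1+i\eta)^2$ when $\eta^2=1+i$, and take conjugates.
\end{proof}

We write $T_0$ for the operator attached to $\sigma_0$ by Lemma \ref{first}. The integral in Lemma \ref{first}(i) has degree at most $1$ in $a$. So $T_0$ sends a function $c$ of degree $n\ge8$ to one of degree $n-6$. The same holds for $n=7$ if $d$ is odd or $\int c\,d\mu_{\sigma_0}=0$, since the integral is then constant. On $L'/2L'$ the map $T_0$ raises every order $\ge2$ by $6$.
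\medskip

\noindent{\bf Vanishing cycles.}
Let $\fp$ be a place of $\overline\Q$ over a prime $p$ dividing $1-t$. There is a unique $a=a(\fp)$ with $r_{a,n}\equiv1\pmod\fp$ for all $n$. Inertia at $\fp$ acts through the group generated by $fy_a^ef^{-1}$, where $f\in\cN$ and $e={\rm ord}_p(1-t)$. Put
$$v_\fp=fx^av,\qquad w_\fp=wx^{-a}f^{-1}.$$
Then $\ker w_\fp=v_\fp^\perp$, and
\begin{equation}\label{pair}
w_\fq(v_\fp)\equiv\eps\big(a(\fp)-a(\fq)\big)\pmod2.
\end{equation}
We call $\fp$ {\it active} if $d$ is even or $e$ is odd. In that case inertia acts through non-trivial pseudo-reflections. Let $N\subset\Z_2$ be the set of those $a$ which do not come from an active place.

\begin{lemma}\label{orbits}
The set $N$ is the union of the $G_\Q$-orbits
$$O=\{a:\ r_{a,m}\in\{\beta,\bar\beta\}\},$$
taken over all ways of writing $t=\beta^{2^m}$ with $\beta\in\{2,\,1+i\}$ or, when $d$ is odd, with $\beta\in\{2,\,1+i,\,-8,\,4+4i\}$.
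\end{lemma}

\begin{proof}
Given $a$, let $\beta=r_{a,m}$ be the last rational member of $r_a$. If it has the form $-4b^4$, replace $m$ by $m+2$, so that $\beta=\pm b(1\pm i)$ with $b=2^l$. By Capelli's theorem, all polynomials $Y^{2^n}-\beta$ are irreducible over $\Q(\beta)$. So the orbit of $a$ consists of all systems whose $m$-th member is conjugate to $\beta$.

The orbit contains some $a(\fp)$ with $\fp\mid p$ exactly when $p$ divides the norm of $1-\beta$. In that case $p$ has the same multiplicity in this norm as in $1-t$. Thus the orbit lies in $N$ exactly when the norm is $\pm1$, or $d$ is odd and the norm is $\pm$ a square. Up to sign the norm is $2^l-1$, $2^l+1$ or $2b^2\mp2b+1$.

For $l\ge1$, the first is a square only for $l=1$ and the second only for $l=3$. For $b=1,2$ the third takes the values $1,5,5,13$. Suppose $b\ge4$ and $2b^2\mp2b+1=s^2$. From $(s-1)(s+1)=2b(b\mp1)$ we get $s=ub\pm1$ with $u$ odd and positive. Then $|u^2-2|\,b\le2u+2$, which forces $u=1$ and $b=4$. The norm is then $25$ for $\beta=4\pm4i$ and $41$ for $\beta=-4\pm4i$.
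\end{proof}

For real $\beta$ the orbit $O$ is one class modulo $2^m$. For complex $\beta$ it is two classes at distance $2^{m-2}$. Two orbits occur together only for $t=2^{2^j}$ with $j\ge2$. We have $N=\Z_2$ only for $t=2$, and for $t=-8$ with $d$ odd.

Let $B$ be the intersection of the kernels of the $w_\fp$ over all active places. It is a subrepresentation, and the functions in $\overline B$ vanish outside $N$.

\begin{lemma}\label{small}
Suppose $N\ne\Z_2$. Then for every subrepresentation $W$ of $H$, either $W$ or $W^\perp$ lies in $B$. We have $B=0$ unless $t$ appears in the following table. The table lists the possible degrees of non-zero elements of $\overline B$.
$$\begin{array}{c|c|l}
t&d&\mbox{\rm degrees}\\ \hline
4&\mbox{\rm any}&1,3,5,7\\
-4&\mbox{\rm any}&2,3,6,7\\
16&\mbox{\rm any}&3,5,6,7,11,13,19\\
64&\mbox{\rm odd}&1,3,5,7\\
-2^{10}&\mbox{\rm odd}&2,3\\
2^{12}&\mbox{\rm odd}&3\\
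2^{20}&\mbox{\rm odd}&5
\end{array}$$
In particular, $\dim B$ is at most the number of degrees listed.
\end{lemma}

\begin{proof}
For an active place $\fp$, either $W\subset\ker w_\fp$ or $v_\fp\in W$. If $W$ contains one such $v_\fp$, then it contains all of them. This follows from (\ref{pair}) when $d$ is odd, and when the active $a(\fp)$ take both parities. The only other case is $t=4$, where all active places are conjugate. So $W\subset B$ or $W^\perp\subset B$.

Suppose $B\ne0$, and let $c\in\overline B$ be non-zero of least degree. Affine maps preserve degrees, so by Lemma \ref{affine} the function $c$ is $G_\Q$-invariant. It is thus a sum of indicator functions of orbits $O\subset N$. The norms $-1,1,9,25$ of $1-\beta$ are squares in $\K$, so $\int c\,d\mu_{\sigma_0}=0$. Applying $T_0$, we see that $c$ has degree at most $6$. Such a function has period $8$ and is non-zero on at least two classes modulo $8$. By Lemma \ref{orbits}, $N$ contains two classes modulo $8$ only for the values of $t$ in the table.

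Take $t=4$ or $64$. Then $N$ is a class modulo $2$, so all degrees are odd. For $c\in\overline B$, the restriction of $T_0c$ to the other class is $\nu^**c$ plus a function of degree at most $1$. This restriction vanishes, so $c$ has degree at most $7$.

In the other cases we use that a non-zero function which vanishes outside $N$ has degree
$$\begin{array}{ll}
2,3\bmod4\quad(t=-4,\,-2^{10}),&\qquad3,5,6,7\bmod8\quad(t=16),\\
3\bmod4\quad(t=2^{12}),&\qquad5,7\bmod8\quad(t=2^{20}).
\end{array}$$
To see this, note that the indicator of a class modulo $2^m$ has degree $2^m-1$, and that the sum of two of them at distance an odd multiple of $2^e$ has degree $2^m-1-2^e$. By Lucas' theorem, multiplying a function of period $2^m$ by $\binom a{2^mi}$ adds $2^mi$ to its degree.

If a degree $n$ occurs in $\overline B$ with $n\ge8$, or with $n=7$ and $d$ odd, then $n-6$ occurs too. This leaves the degrees in the table, together with degree $6$ for $t=-2^{10}$. In that last case $c$ has period $8$, so $\int c\,d\mu_{\sigma_0}=0$ by Lemma \ref{squares}(iii). Then $T_0c$ is the constant function $1$, which does not lie in $\overline B$.
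\end{proof}

The second lattice gives bounds in the opposite direction.

\begin{lemma}\label{large}
\begin{enumerate}
\item[(i)] If $N=\Z_2$, every non-zero subrepresentation of $H$ has dimension at least $d-5$.
\item[(ii)] If $t\in\{4,-4,16\}$ and $d\ge44$, then $B=0$.
\item[(iii)] If $t=-2^{10}$ and $d\ge25$, then $B=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W\subset B$ be a non-zero subrepresentation; in case (i) we have $B=H$. Take $c\in\overline W$ non-zero of least degree. As before, $c$ is invariant and equals $1$ on an orbit $O\subset N$, say with data $\beta,m$.

By Lemma \ref{squares}(ii) there is $\sigma\in G_\K$ such that $\mu_\sigma$ is non-zero on a class modulo $2^{m+2}$ inside $O$. For $\beta=1+i$ we can take a class modulo $2^{m+1}$. So $c\mu_\sigma$ has order less than $2^{m+2}$, respectively $2^{m+1}$.

Since $2^{1/4}\notin\Q(\mu_{2^\infty})$, some $\tau\in G_\infty$ acts on $\Z_2$ as translation by $2k$. The commutator $\tau\sigma\tau^{-1}\sigma^{-1}$ has measure $\tau_*\mu_\sigma-\mu_\sigma$. By Lemma \ref{first}(iii), $\overline W'$ contains the class of
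$$(x^{2k}-1)\,\widehat{c\mu_\sigma}.$$
Let $o\ge2$ be the order of this series. The bounds above give $o\le5$ in case (i) and $o\le23$ in case (ii). In case (iii) the measure $c\mu_\sigma$ lives on two consecutive classes modulo $4$, so its order is $0$ or $1$ modulo $4$. That order is thus at most $13$, and $o\le17$.

In case (i) take an element of $G_{\Q(i)}$ which moves $\sqrt t$. It acts by $\psi(x)\mapsto x^\kappa\psi(x^\chi)$ with $\kappa$ odd and $\chi\equiv1\pmod4$. Subtracting the identity gives a map which raises orders by exactly $1$. So $\overline W'$ has elements of all orders from $o$ to $d-1$.

In case (ii), $T_0$ raises orders by $6$, and $\tau-1$ raises them by $4$ or $8$. So $\overline W'$ has elements of the eight orders
$$o,\ o+6,\ o+8,\ o+12,\ o+14,\ o+16,\ o+18,\ o+20,$$
all less than $d$. This contradicts $\dim B\le7$.

In case (iii) we get the orders $o,o+4,o+6$, contradicting $\dim B\le2$.
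\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
By Lemmas \ref{mum} and \ref{small} we may assume $t\in\{2,4,-4,16\}$. For $t=2$, apply Lemma \ref{large}(i) to $W$ and $W^\perp$ to get $d\le10$. For the other values apply Lemma \ref{large}(ii).
\end{proof}

\noindent{\bf Odd rank.}
From here on $d$ is odd. We write $\xi_\vartheta=H_1(\vartheta)$ for the quadratic character attached to $\sqrt{1-\vartheta}$.

\begin{lemma}\label{modl}
Let $d=\ell m$ with $\ell$ prime, and let $t\ne0,1$ lie in a number field. Then $H_d(t)_\ell$ and $\bigoplus_{\vartheta^\ell=t}H_m(\vartheta)_\ell$ have the same semisimplified reduction modulo $\ell$.
\end{lemma}

\begin{proof}
Shifting the $u_i$ cyclically by $m$ places is an action of a group of order $\ell$. Counting its fixed points gives
$$H_{d,q}(z)\equiv\sum_{\vartheta\in\F_q,\ \vartheta^\ell=z}H_{m,q}(\vartheta)\pmod\ell.$$
By Chebotarev's theorem, the reductions of $\cH_d$ and of the direct image of $\cH_m$ under the $\ell$-th power map have the same trace.

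The first reduction is absolutely irreducible. Indeed, $x$ and $xy$ differ by a map of rank one. If there were a proper invariant subspace, they would agree on it or on the quotient, whereas they have no common eigenvalue modulo $\ell$.

Traces of distinct irreducible representations are linearly independent. So the first reduction is a constituent of the second. The ranks are equal, so they are isomorphic. Now specialize to $t$.
\end{proof}

\begin{corollary}\label{power}
Let $d$ be a power of $\ell$. Suppose that $t\in\Q$ is not an $\ell$-th power, and that a prime $p\nmid2\ell$ divides the numerator of $1-t$ to an odd power. Then $H_d(t)_\ell$ is irreducible.
\end{corollary}

\begin{proof}
The reduction is $\bigoplus_{\vartheta^d=t}\xi_\vartheta$, and $G_\Q$ permutes the roots $\vartheta$ transitively. Over $\Q(\mu_d,t^{1/d})$ the $\xi_\vartheta$ are distinct, because each place over $p$ ramifies in exactly one of them.
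\end{proof}

\begin{lemma}\label{wild}
Let $P$ be the wild inertia group at $2$, and let $\ell$ be odd. Then $P$ acts on $H_d(t)_\ell$ as $\bigoplus_{\vartheta^d=t}\xi_\vartheta$.
\end{lemma}

\begin{proof}
We use induction on $d$, allowing $t$ to lie in any number field which is tame at $2$. By a theorem of Ochiai \cite{Och}, the alternating trace of an element of inertia on the compactly supported $\ell$-adic cohomology of a variety over a $2$-adic field is independent of the odd prime $\ell$. Applied to the double cover and to its base, this shows that the character of $P$ on $H_d(t)_\ell$ is independent of $\ell$.

We may therefore take $\ell\mid d$. The group $P$ acts through a finite $2$-group, so the representation is determined by its reduction modulo $\ell$. Lemma \ref{modl} and the induction hypothesis finish the proof.
\end{proof}

Inertia at $2$ permutes the characters $\xi_\vartheta|_P$. Let $\delta$ be the least size of an orbit. By Lemma \ref{wild}, a splitting has $\min(r,d-r)\ge\delta$.

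\begin{lemma}\label{delta}
\begin{enumerate}
\item[(i)] If $t=2$ or $-8$, the $d$ characters $\xi_\vartheta|_P$ are distinct, and all orbits have size $d/\gcd(d,k)$.
\item[(ii)] Let $l$ be the odd part of $k$. In each of the following cases $\delta\ge d/\gcd(d,j)$.
$$\begin{array}{l|l|l}
t&d&j\\ \hline
4,\ 64&d>3l&d-2l\\
16,\ 2^{12},\ 2^{20}&d>2l&d-2l\\
-4,\ -2^{10}&d>l,\ d\equiv3\bmod4&(d-l)/2\\
-4&d\ge9,\ d\equiv1\bmod4&(d-3)/2\\
-2^{10}&d=21&3
\end{array}$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varpi=2^{1/d}$ and $E=\Q_2^{\rm ur}(\varpi)$. Two characters $\xi_\vartheta$ agree on $P$ exactly when the numbers $1-\vartheta$ have the same square class in $E$. A unit $1+u$ is a square in $E$ if ${\rm ord}_\varpi u\ge2d$. It is not a square if ${\rm ord}_\varpi u$ is odd and less than $2d$.

In case (i) we have $\vartheta=\pm\zeta\varpi^k$ with $\zeta^d=1$. The quotient of two different numbers $1-\vartheta$ has ${\rm ord}_\varpi u=k$, so it is not a square. Inertia multiplies $\varpi$ by an arbitrary $d$-th root of unity, which gives the size of the orbits.

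For (ii), let $\{c,j\}$ be the square class of $1+c\varpi^{2d-j}$, where $c\in\overline\F_2$ and $0<j<d$. It is additive in $c$. Expanding $(1+c\varpi^{d-j})^2$ gives
$$\{c^2,2j\}=\{c,j\}\qquad(2j<d).$$
So the class of a unit $\equiv1\pmod{2\varpi}$ has a unique expression $\sum_{j\ \rm odd}\{c_j,j\}$. The map $\varpi\mapsto\zeta\varpi$ multiplies $c_j$ by $\zeta^{-j}$. Hence the orbit has at least $d/\gcd(d,j)$ elements whenever $c_j\ne0$.

With $\eta=\zeta\varpi^l$, the number $1-\vartheta$ is $1-\eta^2$, $1+\eta^2$ or $1-\eta^4$, according as $t$ is $2^{2l}$, $-2^{2l}$ or $2^{4l}$. We have
$$1-\eta^2=(1-\eta)^2\Big(1+\frac{2\eta}{1-\eta}\Big),\qquad1+\eta^2=(1-\eta)^2\Big(1+\frac{2\eta}{(1-\eta)^2}\Big).$$
So the class of $1-\vartheta$ is $\sum\{\zeta^n,d-nl\}$, summed over $0<n<d/l$. All $n$ occur in the first case, the odd $n$ in the second and the even $n$ in the third. In each line of the table, exactly one of the numbers $d-nl$ has odd part $j$. Therefore $c_j\ne0$.
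\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Suppose that $H_d(t)$ splits, with $r<d/2$. Then $r\ge\delta$. By Lemmas \ref{mum} and \ref{small}, either $t\in\{2,-8\}$, or $t$ appears in the table of Lemma \ref{small} and $r\le\dim B$. We go through these values using Lemma \ref{delta}.

For $t=2$ and $t=16$ we have $\delta=d$. The same holds for $t=4$ unless $d=3$.

For $t=-8$ we must have $3\mid d$ and $r=d/3$. Lemma \ref{large}(i) gives $d/3\ge d-5$, so $d=3$.

For $t=2^{12}$ we have $r=1$, and $d>3$ because degree $3$ must occur. If $d\ge7$ then $\delta>1$. For $d=5$ use Corollary \ref{power} with $p=7$.

For $t=2^{20}$ we have $r=1$ and $d>5$. If $d\ge11$ then $\delta>1$. For $d=7,9$ use Corollary \ref{power} with $p=11$.

For $t=-4$ we have $r\le4$. If $d\equiv3\pmod4$ then $\delta=d$. If $d\equiv1\pmod4$ and $d\ge13$ then $\delta\ge7$. For $d=9$ use Corollary \ref{power} with $p=5$. Only $d=5$ remains.

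For $t=-2^{10}$ we have $r\le2$, and $d\le23$ by Lemma \ref{large}(iii). If $d=15$ or $21$ then $\delta\ge3$. The other $d\ne5$ are covered by Corollary \ref{power} with $p=41$.

For $t=64$ we have $r\le4$. If $d\ge11$ then $\delta\ge5$. For $d=5$ use Corollary \ref{power} with $p=7$. This leaves $d=3,7,9$.

It remains to exclude $(d,t)=(9,64)$. The six roots of $\vartheta^9=64$ with $\vartheta^3\ne4$ form one Galois orbit. This orbit contains a root congruent to $1$ at each place over $7$. As in Corollary \ref{power}, $H_9(64)_3$ has an irreducible constituent of dimension $6$ modulo $3$. So $r\le3$.

Now let $\fp\mid3$ and $\ell\ne3$. Since ${\rm ord}_3(63)=2$, the representation is unramified at $\fp$. Frobenius preserves the line of the vanishing cycle and the complementary hyperplane. On the hyperplane it acts as on the stalk of $\cH_9$ at $1\in\F_3$.

We have $H_{9,q}(1)=0$ for $q\equiv3\pmod4$, by the substitution $u_i\mapsto1/u_i$. In general $H_{9,q}(1)=(q-1)^{-1}\sum_\omega J(\omega,\phi)^9$, where $\omega$ runs over the characters of $\F_q^\times$ and $J$ is the Jacobi sum. For $q=9$ the Jacobi sums are $-1$, $3$ and $-1\pm2\sqrt{-2}$, each twice. For $q=81$ they are
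$$-1,\quad-9,\quad9,\quad7\pm4\sqrt{-2},\quad1\pm4\sqrt{-5},\quad-3\pm6\sqrt{-2}$$
with multiplicities $2,10,8,2,4,8$, and the four roots of $Y^2-(2\pm4\sqrt{10})Y+81$, each eight times. This gives
$$H_{9,9}(1)=4104,\qquad H_{9,81}(1)=137594376.$$
Together with (c), these values show that the Frobenius polynomial on the hyperplane is $R(Y^2)$, where
$$R(Y)=Y^4-2052Y^3-32293242Y^2-3^{16}\cdot2052\,Y+3^{32}.$$
The polynomial $R$ is irreducible modulo $29$. Taking $\ell=29$, we find $r=1$.

So $B\subset H_9(64)_2$ contains an invariant line. Its character is Hodge--Tate and pure of weight $8$, so Frobenius at $\fp$ acts on it by $\pm3^4$. This is not a root of $R(Y^2)$. The line is therefore spanned by $v_\fp$. But (\ref{pair}) gives $w_\fq(v_\fp)\ne0$ for the active places $\fq\mid7$, so $v_\fp\notin B$. This contradiction completes the proof.
\end{proof}

\section{The underlying mechanism}
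The proof also indicates where the exceptional values come from. Modulo $2$, the local system is a space of functions on the $2$-power roots of $t$. Each active place supplies the evaluation at one of these roots. A proper summand can only hide on roots at which no place is active. By Lemma \ref{orbits}, such roots exist because of the four coincidences
$$2-1=1,\qquad|1-(1+i)|^2=1,\qquad1+8=3^2,\qquad|1-(4+4i)|^2=5^2.$$
Every argument in Theorem \ref{odd} is obtained from $2$, $1+i$, $-8$ or $4+4i$ by repeated squaring.

These coincidences do not involve $d$. The rank enters through the second lattice. A commutator carries a hidden function to an element of $L'/2L'=\F_2[X]/(X^d)$ whose order is bounded independently of $d$. For small $d$ that element is zero and nothing follows. For large $d$ it generates too many others.

Lemma \ref{modl} gives a separate check on the six pairs. For $(3,-8)$, $(3,64)$ and $(5,-2^{10})$ the argument is a $d$-th power, so the reduction modulo $d$ is reducible. For the other three, put $\alpha=2^{1/d}$. Then
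\begin{align*}
3(\alpha^2-1)&=(1-\alpha+\alpha^2)^2&&(d=3),\\
5(\alpha^2+1)&=(1-\alpha-\alpha^3-\alpha^4)^2&&(d=5),\\
7(\alpha^6-1)&=(1-2\alpha-\alpha^3-\alpha^5+\alpha^6)^2&&(d=7).
\end{align*}
In each case $1-t^{1/d}$ is a rational number times a square, so the reduction is again reducible. The second identity is equivalent to one of Ramanujan's formulas for nested radicals.

\section{Hypergeometric motives}
We end with the consequences for the two phenomena mentioned in the introduction. All Hodge numbers $h^{j,d-1-j}$ of $H_d(t)$, $0\le j<d$, are equal to $1$ \cite{RV2}. The {\it Hodge gap} of \cite{RV1} is the least $j>0$ such that the simple summand containing the type $(0,d-1)$ also contains the type $(j,d-1-j)$. Theorems \ref{odd} and \ref{even} give at once:

\begin{corollary}
Let $d\ge9$ be odd or $d\ge44$ be even, and let $t\in\Q\setminus\{0,\pm1\}$. Then $H_d(t)$ is a simple motive. In particular its Hodge gap is $1$, and it has no summand which is a twist of a Tate motive or of the motive of an elliptic modular form.
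\end{corollary}

In these ranks, then, the points $\pm1$ studied in \cite{BD} are the only rational points at which a Hodge gap can produce supercongruences. We do not claim that such congruences fail elsewhere for infinitely many primes, which is a question of Wieferich type.

The link between Ramanujan-type series and summands of rank one is still conjectural. If it holds, Theorem \ref{odd} shows that the known rational series built from $(1/2)_n^d/n!^d$ with $t\ne\pm1$ exhaust the possible arguments. There would be no further argument for $1/\pi^2$ or $1/\pi^3$, and none at all for a higher power of $1/\pi$.

\begin{thebibliography}{99}
\bibitem{Beck} S. Beckmann, On extensions of number fields obtained by specializing branched coverings, J. Reine Angew. Math. 419 (1991), 27--53.
\bibitem{BD} F. Beukers, E. Delaygue, Some supercongruences of arbitrary length, arXiv:1805.02467.
\bibitem{BH} F. Beukers, G. Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. 95 (1989), 325--354.
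\bibitem{CT} A. Cadoret, A. Tamagawa, A uniform open image theorem for $\ell$-adic representations I, Duke Math. J. 161 (2012), 2605--2634.
\bibitem{CG} H. Cohen, J. Guillera, Rational hypergeometric Ramanujan identities for $1/\pi^c$: survey and generalizations, arXiv:2101.12592.
\bibitem{DPVZ} L. Demb\'el\'e, A. Panchishkin, J. Voight, W. Zudilin, Special hypergeometric motives and their $L$-functions: Asai recognition, arXiv:1906.07384.
\bibitem{Hall} C. Hall, An open-image theorem for a general class of abelian varieties, Bull. London Math. Soc. 43 (2011), 703--711.
\bibitem{Ih} Y. Ihara, Profinite braid groups, Galois representations and complex multiplications, Ann. of Math. 123 (1986), 43--106.
\bibitem{ESDE} N. M. Katz, Exponential sums and differential equations, Ann. of Math. Studies 124, Princeton, 1990.
\bibitem{RLS} N. M. Katz, Rigid local systems, Ann. of Math. Studies 139, Princeton, 1996.
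\bibitem{NW} H. Nakamura, Z. Wojtkowiak, On explicit formulae for $l$-adic polylogarithms, Proc. Sympos. Pure Math. 70 (2002), 285--294.
\bibitem{Och} T. Ochiai, $l$-independence of the trace of monodromy, Math. Ann. 315 (1999), 321--340.
\bibitem{Ono} K. Ono, Values of Gaussian hypergeometric series, Trans. Amer. Math. Soc. 350 (1998), 1205--1223.
\bibitem{RV1} D. P. Roberts, F. Rodriguez Villegas, Hypergeometric supercongruences, arXiv:1803.10834.
\bibitem{RV2} D. P. Roberts, F. Rodriguez Villegas, Hypergeometric motives, Notices Amer. Math. Soc. 69 (2022), 914--929.
\bibitem{Zhao} Y. Zhao, A mysterious connection between Ramanujan-type formulas for $1/\pi^k$ and hypergeometric motives, MathOverflow question 281009.
\end{thebibliography}

\end{document}
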